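\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
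\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{clist}[1]{\begin{enumerate}[\normalfont #1]}{\end{enumerate}}

\begin{document}

\title[Cancellation for lattices over integral group rings]{The cancellation property for lattices over integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite groups $G$ for which $M\oplus \Z G\cong N\oplus \Z G$ implies $M\cong N$ for all $\Z G$-lattices $M$ and $N$. We prove that every such group has a cyclic normal subgroup whose index is bounded by an absolute constant. We list these groups completely when $|G|$ is divisible by neither $4$ nor $9$, and when $|G|$ is odd and not a power of $3$. Up to finitely many exceptions, we also list those with no dihedral quotient of order $2p$ for a prime $p\ge5$. The proofs construct lattices whose automorphisms have few determinants, using subgroups of abelian $p$-groups and the cohomology ring of $G$.
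\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. By a \textit{$\Z G$-lattice} we mean a left $\Z G$-module which is free of finite rank over $\Z$. The lattices which arise in topology and number theory are often determined only after free summands have been added, and one must then decide whether these summands can be removed. Following Hofmann--Nicholson \cite{HN26}, we say that $G$ has \textit{free summand cancellation} (FSC) if
\[ M\oplus\Z G\cong N\oplus \Z G\quad\Longrightarrow\quad M\cong N \]
for all $\Z G$-lattices $M$ and $N$.

Most of what is known concerns projective lattices. For these, cancellation holds whenever $G$ has no binary polyhedral quotient, by Jacobinski \cite{Ja68}. Groups with such a quotient were studied by Swan \cite{Sw83}, Bley--Hofmann--Johnston \cite{BHJ24} and Nicholson \cite{Ni24}. The last of these papers opens with the problem for arbitrary lattices, and then treats the projective case.

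For arbitrary lattices, Wiegand \cite{Wi84} and Swan \cite{Sw88} studied the stronger property that every lattice can be cancelled. That property forces the kernel group $D(\Z G)$ to vanish, so that $G$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$ \cite{EH79}. No such reduction applies to FSC. For example, $C_4\times C_2$ and $C_2^3$ have FSC \cite{HN26}. Nor can one hope to list the lattices, since $\Z G$ usually has wild representation type.

In this article, we will show that FSC is nevertheless very restrictive, and determine exactly when it holds for several large classes of groups.

\begin{thmx}\label{thm:A}
Let $G$ be a finite group which satisfies one of the following conditions:
\begin{clist}{(a)}
\item $|G|$ is divisible by neither $4$ nor $9$
\item $|G|$ is odd and is not a power of $3$
\item $G$ has a quotient of prime order $\ell\ge 11$.
\end{clist}
Then the following are equivalent:
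\begin{clist}{(i)}
\item $G$ has free summand cancellation
\item $G$ is cyclic or dihedral of squarefree order, or is cyclic of order $p^2$ or $2p^2$ for a prime $p\equiv 3 \bmod 4$.
\end{clist}
\end{thmx}

\begin{remark}
(a) The implication (ii) $\Rightarrow$ (i) needs no hypothesis on $G$. For cyclic groups of squarefree order it is essentially contained in \cite{Wi84,Le85}.

(b) All groups of odd order have cancellation for projective modules. By contrast, FSC already fails for the non-abelian group of order $21$ and for $C_{25}$.

(c) Powers of $3$ must be excluded in (b), since $C_3\times C_3$ has FSC (Proposition \ref{prop:C3C3}).
\end{remark}

Our second result applies to every finite group.

\begin{thmx}\label{thm:B}
There is a constant $c$ such that every finite group with free summand cancellation has a cyclic normal subgroup of index at most $c$.
\end{thmx}

\begin{corx}\label{cor:C}
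With finitely many exceptions, a finite group which has no quotient $D_{2p}$ for a prime $p\ge5$ has free summand cancellation if and only if it is cyclic, either of squarefree order or of order $p^2$ or $2p^2$ for a prime $p\equiv3\bmod 4$.
\end{corx}

Theorem \ref{thm:B} and Corollary \ref{cor:C} use the classification of finite simple groups. The other results do not. The classification we obtain is not complete. Outside a finite set, the undecided groups have order divisible by $4$ or $9$ and have a quotient $D_{2p}$ with $p\ge5$. For such groups FSC can impose conditions on the units of real cyclotomic fields (Remark \ref{rem:units}). The finite set is large, and we ask:

\begin{question}
Which finite $2$-groups and $3$-groups have free summand cancellation?
\end{question}

\subsection*{Conventions}
Groups are finite, and $p$, $\ell$, $r$ denote primes unless they are introduced otherwise. We write $C_n$ and $D_{2n}$ for the cyclic and dihedral groups of orders $n$ and $2n$, and $\zeta_n$ for a primitive $n$th root of unity. The $p$-adic integers are $\Z_p$, and $M_p=\Z_p\otimes M$. For a subgroup $N$, we put $\Sigma_N=\sum_{g\in N}g$.

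\subsection{Determinants of automorphisms}
By the idelic theory of Jacobinski and Fr\"ohlich, cancellation for a lattice $M$ is governed by the reduced norms of the automorphisms of the completions $M_p$. These are the non-commutative form of Wiegand's delta groups \cite{Wi84,Sw88}. If $G$ has FSC then, up to global units, these norms must include those of the units of $\Z_pG$. Global units are scarce: at the trivial character they are just $\pm1$. To disprove FSC, it is therefore enough to build one $\Z_pG$-lattice whose automorphisms have few determinants. This gives the following local restrictions, on which the results above rest.

\begin{thmx}\label{thm:D}
Let $G$ be a finite group with free summand cancellation. Then:
\begin{clist}{(i)}
\item $|G|$ is divisible by neither $2^{12}$ nor $3^{12}$
\item The Sylow $p$-subgroups of $G$ are cyclic for all $p\ge5$
\item If $p\ge5$ divides $|G|$ and $G$ is $p$-solvable, then $G/O_{p'}(G)$ is $C_p$, $D_{2p}$ or $C_{p^2}$. In the last case $p\equiv 3\bmod 4$.
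\end{clist}
\end{thmx}

\subsection{Two general constructions}
The difficulty in (i) and (ii) is that nothing is known about $G$ beyond its Sylow subgroups. For (i), we show that any homomorphism from $\Z_p^n$ to a finite abelian group of exponent dividing $|G|$ can be encoded in a $\Z_pG$-lattice. This brings in Birkhoff's problem on subgroups of abelian $p$-groups \cite{Bi35,RS06}, and depends only on the order of $G$. For (ii), we use integral versions of Carlson's modules $L_\zeta$ \cite[\S5.9]{Be91}. A suitable power of a cohomology class $\zeta$ gives a lattice whose fixed points, modulo $p$, are filtered by many copies of one space. All determinants are then high powers. For (iii) we use explicit lattices. The condition on $p\bmod4$ reflects the quadratic invariant in Reiner's classification of $\Z C_{p^2}$-lattices \cite{Re78}.

\subsection*{Organisation of the paper}
In Part \ref{p:1}, we give a criterion for FSC and verify it for the groups in Theorem \ref{thm:A} (ii). In Part \ref{p:2}, we construct the lattices which obstruct cancellation. In Part \ref{p:3}, we deduce the main results.

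\part{Cancellation and reduced norms}\label{p:1}

\section{A criterion for free summand cancellation}

The aim of this section is to express FSC in terms of determinants. The material is a reformulation of standard theory.

\subsection{Preliminaries on reduced norms}
Let $Z$ be the centre of $\Q G$ and let $\OO$ be its maximal order. Fix an embedding $\ol\Q\subseteq\ol\Q_p$. An element $z\in \Q_p\otimes Z$ is determined by the scalars $z_\chi$ by which it acts on the irreducible representations $V_\chi$.

Let $L$ be a $\Z_pG$-lattice and let $f\in\Aut(L)$. We write $\Det_\chi(f)$ for the determinant of $f$ on $\Hom_G(V_\chi,\ol\Q_p\otimes L)$, which is $1$ if this space is zero. These numbers are the coordinates of the reduced norm $\nr(f)\in\OO_p^\times$. We extend the notation multiplicatively to virtual characters. For the trivial character, $\Det_\one(f)$ is the determinant of $f$ on $L^G$. A unit $u$ of $\Z_pG$ acts on $\Z_pG$ by right multiplication, and $\Det_\chi(u)$ is its determinant on $V_\chi$. Define
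\[ \Delta(L)=\nr(\Aut(L))\le\OO_p^\times,\qquad \Delta(M)=\prod_p\Delta(M_p)\ \text{ for a $\Z G$-lattice $M$.}\]
A lattice is \textit{faithful} if every irreducible character occurs in it.

\begin{lemma}\label{lem:basic}
Let $L$, $L'$ be $\Z_pG$-lattices.
\begin{clist}{(i)}
\item $\Delta(L\oplus L')=\Delta(L)\Delta(L')$.
\item If $L$ has no non-zero projective summand and $N\unlhd G$ has index prime to $p$, then $\Sigma_NL\subseteq pL^N$.
\end{clist}
\end{lemma}

\begin{proof}
(i) The ring $\End(L)$ is semilocal, and so has stable range one. Hence every automorphism of $L\oplus L'$ is a product of diagonal and unipotent triangular ones. The latter have reduced norm $1$.

(ii) The ideal $\F_pG\,\Sigma_N\cong\F_p[G/N]$ is semisimple, so $\Sigma_N$ lies in the socle of $\F_pG$. Projective summands of $L/pL$ lift to summands of $L$, so $L/pL$ has none. It is therefore killed by the socle. Thus $\Sigma_NL\subseteq pL\cap L^N=pL^N$.
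\end{proof}

Recall that the \textit{genus} of $M$ consists of the lattices $N$ with $N_p\cong M_p$ for all $p$. Each of them is obtained by applying to $M$ a finite idele $\alpha$ of $B=\End(\Q\otimes M)$. Let $J(Z)$ be the group of finite ideles of $Z$. The following is due to Jacobinski \cite{Ja68} and Fr\"ohlich \cite{Fr75}; see \cite[\S31]{CR81} and \cite[\S\S49, 51]{CR87}.

\begin{thm}\label{thm:genus}
Let $M$ be a faithful $\Z G$-lattice. Then $\alpha\mapsto\nr(\alpha)$ induces a surjection from the set of isomorphism classes in the genus of $M$ onto $J(Z)/\nr(B^\times)\Delta(M)$. It is a bijection if no simple component of $B$ is a totally definite quaternion algebra.
\end{thm}

We call the image of $N$ under this map its \textit{class}.

\subsection{The criterion}

\begin{prop}\label{prop:criterion}
If $G$ has $\mathrm{FSC}$, then
\begin{equation}\label{eq:crit}
\Delta(\Z G)\subseteq\OO^\times\Delta(M)\quad\text{for every faithful $\Z G$-lattice $M$.}
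\end{equation}
The converse holds if $\Q G$ is a product of matrix rings over fields.
\end{prop}

\begin{proof}
Suppose that $G$ has FSC. Let $M$ be faithful, let $\delta\in\Delta(\Z G)$, and choose $N$ in the genus of $M$ with class $\delta$. By Lemma \ref{lem:basic} (i), the class of $N\oplus\Z G$ in the genus of $M\oplus\Z G$ is trivial. Every simple $\Q G$-module occurs at least twice in $\Q\otimes(M\oplus\Z G)$, so the endomorphism algebra has no division algebra as a component. Theorem \ref{thm:genus} gives $N\oplus\Z G\cong M\oplus\Z G$, and so $N\cong M$. Hence $\delta\in z\Delta(M)$ for some $z\in Z^\times$. Since $z$ is a unit at every prime, $z\in\OO^\times$.

For the converse, suppose that $M\oplus\Z G\cong N\oplus\Z G$. By the Krull--Schmidt theorem over $\Z_p$, the lattice $N$ is in the genus of $M$. If $M$ is faithful, the class of $N$ is represented in $Z^\times\Delta(M)\Delta(\Z G)=Z^\times\Delta(M)$. Here $\nr(B^\times)=Z^\times$, so $N\cong M$ by Theorem \ref{thm:genus}. In general, let $Y$ be a lattice containing exactly the irreducible characters which are missing from $M$. Then $M\oplus Y\cong N\oplus Y$ by the faithful case. There are no non-zero maps between $Y$ and $M$ or $N$, so $M\cong N$.
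\end{proof}

We will disprove FSC one prime at a time. Let $S$ be a set of irreducible characters which is stable under $\mathrm{Gal}(\ol\Q/\Q)$. A $\Z_pG$-lattice is \textit{balanced on $S$} if every $\chi\in S$ occurs in it, with a multiplicity that depends only on the Galois orbit of $\chi$.

\begin{corollary}\label{cor:test}
Suppose that $G$ has $\mathrm{FSC}$. Let $H$ be a quotient of $G$, let $L$ be a $\Z_pH$-lattice which is balanced on $S$, and let $u\in(\Z_pH)^\times$. Then there are $f\in\Aut(L)$ and $\varepsilon\in\OO^\times$ such that
\[ \Det_\chi(u)=\varepsilon_\chi\Det_\chi(f)\quad\text{for all }\chi\in S.\]
In particular, $\Det_\theta(u)=\pm\Det_\theta(f)$ for every rational-valued virtual character $\theta$ supported on $S$. The sign is $+$ if no constituent of $\theta$ is real-valued.
\end{corollary}

\begin{proof}
Units lift along $\Z_pG\to\Z_pH$, so we may assume that $H=G$. The $S$-part of the character of $L$ is rational-valued, so for some $a\ge1$ its $a$th multiple is afforded by a $\Q G$-module. Adding many copies of the simple $\Q G$-modules outside $S$ gives a faithful module $V$ with $\Q_p\otimes V\cong\Q_p\otimes(L^a\oplus Y)$, where no character in $S$ occurs in $Y$. There is a lattice $M\subseteq V$ with $M_p\cong L^a\oplus Y$, and $\Delta(M_p)=\Delta(L)\Delta(Y)$. Now apply \eqref{eq:crit} to the idele which is $\nr(u)$ at $p$ and $1$ elsewhere.

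The product of the $\varepsilon_\chi$ over a Galois orbit is the norm of a unit of $\Q(\chi)$. It is $\pm1$, and it is $1$ if $\Q(\chi)$ is totally complex.
\end{proof}

\section{Groups with free summand cancellation}\label{s:positive}

The aim of this section is to prove (ii) $\Rightarrow$ (i) in Theorem \ref{thm:A}. For each group considered here, $\Q G$ is a product of matrix rings over fields, so it suffices to verify \eqref{eq:crit}. Throughout, $M$ is a faithful lattice.

\subsection{Groups of squarefree order}
Call a direct factor of $\Z_pG$ \textit{good} if, on that factor, $\Delta(L)$ contains $\Delta(\Z_pG)$ for every faithful $L$. A maximal order is good. So is a matrix ring over a pullback $R=R_1\times_kR_2$ of two complete discrete valuation rings along their common residue field. Indeed, every $R$-lattice is a sum of copies of $R_1$, $R_2$ and $R$ \cite{Ba63}, so a faithful one has $R$ or $R_1\oplus R_2$ as a summand. In particular, $W[C_p]$ is good for each unramified extension $W$ of $\Z_p$. This proves:

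\begin{prop}\label{prop:cyclic}
Cyclic groups of squarefree order have $\mathrm{FSC}$.
\end{prop}

In the dihedral case the principal blocks are not good, and we need cyclotomic units.

\begin{prop}\label{prop:dihedral}
If $n\ge3$ is odd and squarefree, then $D_{2n}$ has $\mathrm{FSC}$.
\end{prop}

\begin{proof}
Let $G=\langle x\rangle\rtimes\langle y\rangle$, and write $A^+$ for the invariants of $y$ in a ring $A$. The ring $\Z_2G$ is the product of $\Z_2C_2$ and a maximal order. Hence $\Z_pG$ is good for all $p\nmid n$.

Let $p\mid n$, and write $\Z_pC_{n/p}=\Z_p\times A_0$ and $A=A_0[C_p]$. Then $\Z_pG$ is the product of $\Z_pD_{2p}$ and the skew group ring $A*\langle y\rangle$. Since $y$ fixes no non-trivial character of $C_{n/p}$, the extension $A/A^+$ is Galois, and $A*\langle y\rangle\cong M_2(A^+)$. Moreover $A^+$ is the pullback of $A_0^+$ and $A_0[\zeta_p]^+$ along $A_0^+/p$. So $M_2(A^+)$ is good.

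On the factor $\Z_pD_{2p}$, write reduced norms as triples
\[ (a,b,c)\in\Z_p^\times\times\Z_p^\times\times\Z_p[\zeta_p+\zeta_p^{-1}]^\times,\]
corresponding to $\one$, $\sgn$ and the two-dimensional characters. Congruences will be taken in the residue field $\F_p$. Every indecomposable lattice is a summand of one induced from $C_p$. So it is one of the rank one lattices $\Z_p^\pm$, an ideal of $\Z_p[\zeta_p]$, or one of the projectives $P^\pm$ induced from $\langle y\rangle$. For the first two kinds, $\Delta$ is the full unit group in one coordinate. Also
\[ \Delta(P^+)=\{(a,1,c):c\equiv a\},\qquad\Delta(P^-)=\{(1,b,c):c\equiv b\}.\]
If a faithful lattice has an ideal of $\Z_p[\zeta_p]$ as a summand, then its $\Delta$ contains all triples. Otherwise it has $P^+\oplus P^-$, $P^+\oplus\Z_p^-$ or $P^-\oplus\Z_p^+$ as a summand. In every case, $\Delta(M_p)$ contains the kernel of a homomorphism $\kappa_p$ to $\F_p^\times$ which is one of $c/ab$, $c/a$ and $c/b$.

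Let $\delta\in\Delta(\Z G)$. Choose an odd integer $k>0$ with $k\equiv\kappa_p(\delta_p)\bmod p$ for all $p\mid n$, and put
\[ \xi=x^{-(k-1)/2}(1+x+\dots+x^{k-1})\in(\Z C_n)^+.\]
Define $\varepsilon\in\OO^\times$ to be $1$ at the two linear characters and the cyclotomic unit $\xi(\zeta_d)$ in the component $\Q(\zeta_d+\zeta_d^{-1})$, for each $d\mid n$ with $d>1$. On each good factor above, $\varepsilon$ is the reduced norm of a unit. For $p\mid n$ we have $\kappa_p(\varepsilon)=k$. Hence $\delta\varepsilon^{-1}\in\Delta(M)$.
\end{proof}

\subsection{Groups of order $p^2$ and $2p^2$}

\begin{prop}\label{prop:p2}
If $p\equiv3\bmod4$, then $C_{p^2}$ and $C_{2p^2}$ have $\mathrm{FSC}$.
\end{prop}

\begin{proof}
Let $P=C_{p^2}$, viewed in $\Q_p\times\Q_p(\zeta_p)\times\Q_p(\zeta_{p^2})$. We have $(\Z_pP)^\times=\mu_{p-1}\times U$, where $U$ is the group of units congruent to $1$ modulo the radical. By Heller--Reiner \cite{HR62} (see \cite[\S34C]{CR81}), the ranks $(r_0,r_1,r_2)$ of an indecomposable $\Z_pP$-lattice over the three fields are either all at most $1$ or equal to $(2,1,1)$. Multiplication by $u=(u_0,u_1,u_2)$ on such a lattice has reduced norm $(u_0^{r_0},u_1^{r_1},u_2^{r_2})$.

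Let $L$ be a faithful $\Z_pP$-lattice. We claim that each $u\in(\Z_pP)^\times$ lies in $\varepsilon\Delta(L)$ for some global unit $\varepsilon\equiv1\bmod 2$. We may assume that $L$ has no free summand. By Lemma \ref{lem:basic} (ii), $\Sigma_P/p$ maps $L$ into $L^P$, and it acts on $L^P$ as multiplication by $p$. So $1+h\Sigma_P/p$ is an automorphism of $L$ for each $h\in\End(L^P)$. This gives $(1+p\Z_p,1,1)\subseteq\Delta(L)$. Now $L$ has a summand with $(r_1,r_2)=(1,1)$, or summands with $(r_1,r_2)=(1,0)$ and $(0,1)$. It follows that $U\subseteq\Delta(L)$.

It remains to treat $c\in\mu_{p-1}$. Some summand of $L$ has $r_0\in\{1,2\}$. As $p\equiv3\bmod 4$, we can write $c=\pm a^{r_0}$ with $a\in\mu_{p-1}$. Hence $(c,c,c)\in(\pm1,b_1,b_2)\Delta(L)$ for some $b_i\in\mu_{p-1}$. Choose a cyclotomic unit $\eta_i\in\Z[\zeta_{p^i}]$ with the same residue in $\F_p$ as $b_i$, and let $\sigma$ be the Frobenius automorphism at $2$. Then $\eta_i^2/\sigma(\eta_i)$ has the same residue and is congruent to $1$ modulo $2$. Its $p^t$th power $\varepsilon_i$ tends $p$-adically to $b_i$ as $t\to\infty$. Since $U$ is open, $\varepsilon=(\pm1,\varepsilon_1,\varepsilon_2)$ proves the claim for large $t$.

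For $G=C_{p^2}$ or $C_{2p^2}$, the ring $\Z_pG$ is a product of one or two copies of $\Z_pP$. Apply the claim to each copy. For $q\ne p$ the ring $\Z_qG$ is good and its units include those of $\OO$ which are congruent to $1$ modulo $2$. Thus \eqref{eq:crit} holds.
\end{proof}

\begin{prop}\label{prop:C3C3}
The group $G=C_3\times C_3$ has $\mathrm{FSC}$.
\end{prop}

\begin{proof}
Here $\OO=\Z\times\Z[\zeta_3]^4$. We may assume that $L=M_3$ has no free summand, so $L$ is stable under $\Sigma_G/3$. The primitive idempotents of $\Q G$, multiplied by $3$, are $\Sigma_G/3$ and $\Sigma_K-\Sigma_G/3$ for the four subgroups $K$ of order $3$. Hence $3\OO L\subseteq L$. So $1+3\End(\OO L)\subseteq\Aut(L)$, and $1+3\OO_3\subseteq\Delta(L)$. The roots of unity in $\OO$ map onto $(\OO/3)^\times$, and \eqref{eq:crit} follows.
\end{proof}

\part{Lattices with few automorphisms}\label{p:2}

\section{Constructions for arbitrary groups}

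The aim of this section is to prove parts (i) and (ii) of Theorem \ref{thm:D}, together with a refinement of (ii) at the primes $2$ and $3$.

We will often use the following construction. Let $X$ be a $\Z_pG$-lattice with $X^G=0$. A homomorphism $\phi:\Z_p^n\to H^1(G;X)$ defines an extension
\[ 0\to X\to L_\phi\to\Z_p^n\to0.\]
Since $\Hom_G(X,\Z_p)=0$, each $f\in\Aut(L_\phi)$ induces $g\in\Aut(X)$ and $\ol f\in\GL_n(\Z_p)$, and
\begin{equation}\label{eq:ext}
g_*\phi=\phi\ol f,\qquad\Det_\one(f)=\det\ol f.
\end{equation}

\subsection{Subgroups of abelian $p$-groups}

\begin{prop}\label{prop:birkhoff}
Let $n,k\ge1$ and suppose that $p^{2nk}$ divides $|G|$. Then there is a $\Z_pG$-lattice $L$ with $L^G\ne0$ such that $\Det_\one(f)$ is an $n$th power modulo $p^k$ for every $f\in\Aut(L)$.
\end{prop}

\begin{proof}
For $H\le G$, let $I(G/H)$ be the kernel of the augmentation $\Z_p[G/H]\to\Z_p$. It has no fixed points. Since $H^1(H;\Z_p)=0$, we have $H^1(G;I(G/H))\cong\Z_p/[G:H]$. Taking $H$ in a Sylow $p$-subgroup and forming sums, we obtain a lattice $X$ with $X^G=0$ and
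\[ H^1(G;X)=\bigoplus_{i=1}^n(\Z/p^{2ik})\,b_i.\]
Define $\phi(e_j)=p^kb_j+b_{j-1}$ for $1\le j\le n$, where $b_0=0$, and let $L=L_\phi$.

Given $f\in\Aut(L)$, write $\ol f(e_j)=\sum_if_{ij}e_i$ and $g_*(b_j)=\sum_ig_{ij}b_i$. Comparing orders shows that $p^{2(i-j)k}$ divides $g_{ij}$ for $i\ge j$. With $g_{i,0}=f_{n+1,j}=0$, equation \eqref{eq:ext} reads
\begin{equation}\label{eq:birk}
p^kg_{ij}+g_{i,j-1}\equiv p^kf_{ij}+f_{i+1,j}\pmod{p^{2ik}}.
\end{equation}
We claim that $f_{ij}\equiv g_{ij}\bmod p^{(2(i-j)+1)k}$ for $i\ge j$, and argue by descending induction on $i$. By the inductive hypothesis, $f_{i+1,j}$ is divisible by $p^{2(i-j+1)k}$. So are $g_{i,j-1}$ and the modulus in \eqref{eq:birk}. Dividing by $p^k$ gives the claim.

Thus $\ol f$ is upper triangular modulo $p^k$, and $f_{jj}\equiv g_{jj}\bmod p^k$. Taking $i=j-1$ in \eqref{eq:birk} gives $g_{j-1,j-1}\equiv f_{jj}\bmod p^k$. Hence the diagonal entries agree, and $\det\ol f\equiv f_{11}^n\bmod p^k$.
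\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} (i)]
If $2^{12}$ divides $|G|$, take $(n,k)=(2,3)$. Then $\Det_\one(f)\equiv1\bmod 8$ for all $f$. If $3^{12}$ divides $|G|$, take $(n,k)=(3,2)$. Then $\Det_\one(f)\equiv\pm1\bmod9$ for all $f$. In both cases the scalar $u=5$ contradicts Corollary \ref{cor:test} with $\theta=\one$.
\end{proof}

\subsection{Powers of cohomology classes}

\begin{prop}\label{prop:cohomology}
Suppose that $G$ contains $C_p\times C_p$. Let $N\unlhd G$ be such that $G/N$ is cyclic of order prime to $p$, and let $S$ be the set of irreducible characters of $G/N$. Then there is a $\Z_pG$-lattice $L$, balanced on $S$, such that $\Det_\psi(f)\equiv1\bmod p$ for all $\psi\in S$ and $f\in\Aut(L)$.
\end{prop}

\begin{proof}
Let $R=H^{\mathrm{even}}(G;\Z_p)$. For a lattice $K$, write $A(K)=H^{>0}(N;K)$. By Evens \cite{Ev61}, $R$ is noetherian and $A(K)$ is a finitely generated graded $R$-module. It is killed by a power of $p$ and carries a commuting action of $G/N$. By Quillen \cite{Qu71}, the Krull dimension of $A(\Z_p)$ is the $p$-rank of $N$, which is at least $2$.

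Call a homogeneous element of $R$ of positive degree \textit{regular} on a graded module if it acts injectively in all large degrees. By prime avoidance, any finite collection of finitely generated graded modules has a common regular element. Factoring out a regular element lowers a positive Krull dimension by one.

A class $\zeta\in R$ of degree $m>0$ is represented by an extension of lattices $0\to\Z_p\to C_\zeta\to\Omega^{m-1}\Z_p\to0$, where $\Omega$ denotes a syzygy. After tensoring with $K$, the connecting map is multiplication by $\pm\zeta$. So, if $\zeta$ is regular on $A(K)$, then
\begin{equation}\label{eq:cone}
A(C_\zeta\otimes K)\cong A(K)/\zeta A(K)\quad\text{in large degrees.}
\end{equation}
Starting from $\Z_p[G/N]$ and applying this repeatedly, we obtain a lattice $K=C\otimes\Z_p[G/N]$ for which $A=A(K)$ has Krull dimension $2$.

Choose $\zeta$ regular on both $A$ and $A/pA$. Then $\ol A=A/(p,\zeta)A$ has dimension $1$, so some $\eta\in R$ acts on it bijectively in large degrees. These properties persist when $\zeta$ and $\eta$ are replaced by powers, so we may assume that they have the same degree $m$. Let $s=|\F_p[G/N]^\times|$, and put
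\[ K'=C_{\zeta^s}\otimes K,\qquad Q=A/(p,\zeta^s)A.\]
By \eqref{eq:cone}, $Q$ agrees with $A(K')/pA(K')$ in large degrees.

Fix a large $j$ with $\ol A_j\ne0$. Dimension shifting gives a lattice $L$ with isomorphisms of Tate cohomology $\wh H^i(N;L)\cong\wh H^{i+j}(N;K')$ for all $i$, compatible with $R$ and $G/N$. We may remove all projective summands from $L$. Then Lemma \ref{lem:basic} (ii) gives
\[ L^N/pL^N=\wh H^0(N;L)/p\wh H^0(N;L)\cong Q_j\neq0.\]
Since $K'$ has $\Z_p[G/N]$ as a tensor factor, $Q_j$ is free over $\F_p[G/N]$. Hence $L^N$ is free over $\Z_p[G/N]$, and $L$ is balanced on $S$.

An automorphism $f$ of $L$ acts on $Q$ in large degrees, commuting with $R$ and $G/N$. It preserves the filtration of $Q_j$ by the subspaces $\zeta^iQ_{j-im}$ for $0\le i<s$. Since $\zeta$ is regular on $A/pA$, multiplication by $\zeta^i$ identifies $\ol A_{j-im}$ with the $i$th layer. Multiplication by $\eta^i$ identifies $\ol A_{j-im}$ with $\ol A_j$. Both maps commute with $f$ and $G/N$. Therefore the determinant of $f$ on the $\psi$-eigenspace of $\ol\F_p\otimes Q_j$ is the $s$th power of its determinant on the $\psi$-eigenspace of $\ol\F_p\otimes\ol A_j$. The latter lies in $\F_p(\psi)^\times$, whose order divides $s$. As $\Z_p[\psi]$ is unramified, $\Det_\psi(f)\equiv1\bmod p$.
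\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} (ii)]
For odd $p$, a non-cyclic $p$-group contains $C_p\times C_p$. Apply Proposition \ref{prop:cohomology} with $N=G$. Corollary \ref{cor:test} then gives $u\equiv\pm1\bmod p$ for every $u\in\Z_p^\times$, so $p\le3$.
\end{proof}

At the prime $2$ we need a fact about units.

\begin{lemma}\label{lem:mod2}
If $\ell\ge11$, then the units of $\Z[\zeta_{4\ell}]$ do not map onto the units of $k=\Z[\zeta_{4\ell}]/(1+\zeta_4)=\Z[\zeta_\ell]/2$.
\end{lemma}

\begin{proof}
For a unit $\varepsilon$, the quotient $\varepsilon/\ol\varepsilon$ is a root of unity, so its image in $k$ is a power of $\zeta_\ell$. It is thus enough to show that $T=\{b/\ol b:b\in k^\times\}$ has more than $\ell$ elements. The fixed ring of conjugation in $k$ is $(\F_{2^a})^d$, where $ad=(\ell-1)/2$. So $|T|=(2^a\pm1)^d$. Since $\zeta_\ell\in T$, the prime $\ell$ divides $2^a\pm1$. If $d\ge2$ then $|T|\ge\ell^2$. If $d=1$ then $|T|\ge2^{(\ell-1)/2}-1>\ell$.
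\end{proof}

\begin{corollary}\label{cor:rank2}
Let $H$ be a quotient of $G$ which contains $C_p\times C_p$ and has $C_\ell$ as a quotient. If $p=3$ and $\ell\ge5$, or if $p=2$ and $\ell\ge11$, then $G$ fails $\mathrm{FSC}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:cohomology} to the kernel of $H\to C_\ell$. Every unit of $\Z_p\otimes\Z[\zeta_\ell]$ is the image of a unit of $\Z_pH$. So, if $G$ has FSC, Corollary \ref{cor:test} shows that $\Z[\zeta_\ell]^\times$ maps onto $(\Z[\zeta_\ell]/p)^\times$. For $p=2$ this contradicts Lemma \ref{lem:mod2}. For $p=3$ it is impossible because global units have norm $1$, whereas the norm $(\Z[\zeta_\ell]/3)^\times\to\F_3^\times$ is surjective.
\end{proof}

\section{Forbidden quotients}

In this section, we will prove the following.

\begin{thm}\label{thm:forbidden}
A group $G$ fails $\mathrm{FSC}$ if it has a quotient $H$ of one of the following forms:
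\begin{clist}{(i)}
\item $C_p\rtimes C_e$, where $e\ge3$ and $C_e$ acts faithfully
\item $D_{2p}\times C_\ell$, where $p$ and $\ell$ are distinct odd primes
\item $\PSL_2(r)$ or $\PGL_2(r)$, where $r\ge13$
\item $C_4\times C_\ell$, where $\ell\ge11$
\item $C_{p^2}$, where $p\equiv1\bmod4$, or $C_{p^2}\times C_\ell$, where $p$ and $\ell$ are distinct odd primes
\item $D_{2p^2}$, where $p\ge5$
\item $C_{p^3}$, where $p\ge5$.
\end{clist}
\end{thm}

In each case we assume that $G$ has FSC and contradict Corollary \ref{cor:test}. We use without comment that the norm from an unramified extension of $\Z_p$ is surjective on units.

\subsection{Proof of Theorem \ref{thm:forbidden} (i)--(iv)}

(i) Let $L=\Z_p[H/C_e]$. Its character is $\one+\theta$, where $\theta$ is the sum of the $d=(p-1)/e$ non-linear irreducible characters. Its endomorphism ring is the local ring $(\Z_pC_p)^{C_e}$. Hence $\Det_\theta(f)\equiv\Det_\one(f)^d\bmod p$ for all $f\in\Aut(L)$.

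Given $c\in\Z_p^\times$, let $u\in\Z_pC_e\cong\Z_p^e$ be $c$ at one non-trivial character and $1$ at the others. Each constituent of $\theta$ restricts to the regular character of $C_e$. So $\Det_\one(u)=1$ and $\Det_\theta(u)=c^d$. Applying Corollary \ref{cor:test} to $\theta-d\one$ gives $c^d\equiv\pm1\bmod p$ for all $c$. This forces $e\le2$.

(ii) Let $y\in D_{2p}$ be a reflection and let $L=\Z_p[D_{2p}/\langle y\rangle]\otimes\Z[\zeta_\ell]$. Its characters correspond to two components of $\OO$, namely $\Z[\zeta_\ell]$ and $\OO'=\Z[\zeta_\ell,\zeta_p+\zeta_p^{-1}]$, and $L$ is balanced on them. Let $\mathfrak p=(\zeta_p+\zeta_p^{-1}-2)$, so that $\OO'/\mathfrak p=\Z[\zeta_\ell]/p$. Since $\End(L)=(\Z_pC_p)^+\otimes\Z[\zeta_\ell]$, the two components of $\nr(f)$ agree modulo $\mathfrak p$.

Lift $b=\zeta_\ell-\zeta_\ell^{-1}$ to a unit $\beta$ of $\Z_pC_\ell$, and put $u=\frac12(1+y)+\frac12(1-y)\beta$. The two components of $\nr(u)$ are $1$ and $b$. Hence $b\equiv\varepsilon\bmod\mathfrak p$ for some unit $\varepsilon$ of $\OO'$, and so $\varepsilon/\ol\varepsilon\equiv-1\bmod\mathfrak p$. But $\varepsilon/\ol\varepsilon$ is a root of unity which is congruent to $1$ modulo $1-\zeta_\ell$. Its order is therefore a power of $\ell$, which is odd. This is a contradiction.

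(iii) Since $r+1$ does not divide $12$, there is a prime power $p^k\ge5$ dividing $r+1$. Let $L$ be the permutation lattice over $\Z_p$ on the projective line over $\F_r$. Its character is $\one+\St$, where $\St$ is the Steinberg character. The action is $2$-transitive, so every endomorphism has the form $aI+bE$, where $E$ is the all-ones matrix. Hence $\Det_\one(f)\equiv\Det_{\St}(f)\bmod p^k$.

The restriction of $\St$ to a subgroup $C_r$ is the regular character. So the unit $u=(1,v)$ of $\Z_pC_r=\Z_p\times(\Z_p\otimes\Z[\zeta_r])$ has $\Det_\one(u)=1$, and $\Det_{\St}(u)$ is the norm of $v$. Applying Corollary \ref{cor:test} to $\St-\one$ gives $(\Z/p^k)^\times=\{\pm1\}$, which is false.

(iv) Let $x$ generate $C_4$ and let
\[ L=\big(\Z_2[x]/(x^2-1)\ \oplus\ \Z_2[x]/((x+1)(x^2+1))\big)\otimes\Z[\zeta_\ell].\]
It is balanced on the characters which are non-trivial on $C_\ell$. These correspond to three components of $\OO$, given by $x=1$, $x=-1$ and $x=\zeta_4$. Let $a_1,a_2,a_3$ be the images of these components of a reduced norm in $k^\times$, where $k=\Z[\zeta_\ell]/2$. Automorphisms of the two summands of $L$ give triples $(a,a,1)$ and $(1,b,b)$. By Lemma \ref{lem:basic} (i), $a_1a_3/a_2=1$ on $\Delta(L)$. Units of $\Z_2C_\ell$ give every triple $(c,c,c)$. So every $c\in k^\times$ is the image of a unit of $\Z[\zeta_{4\ell}]$, contrary to Lemma \ref{lem:mod2}. \qed

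\begin{remark}\label{rem:units}
The lattice in (ii) can also be formed over $D_6\times D_{2\ell}$ for $\ell\ge5$, with $p=3$. It shows that, if this group has FSC, then the units of $\Z[\zeta_\ell+\zeta_\ell^{-1}]$ map onto the units modulo $3$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:forbidden} (v)--(vii)}

Let $p$ be odd and let $P=\langle x\rangle\cong C_{p^n}$. Let $\mathfrak r$ be the radical of $\prod_{i=1}^n\Z_p[\zeta_{p^i}]$. It is generated by $x-1$, and $p\in\mathfrak r^2$. The local ring $X=\Z_p+\mathfrak r$ is a $\Z_pP$-lattice with $X^P=0$ and $\End(X)=X$. Since $(x-1)X=\Z_p(x-1)+\mathfrak r^2$, we have
\begin{equation}\label{eq:H1}
H^1(P;X)\cong X/(x-1)X=\F_p\oplus W,\qquad W=\mathfrak r/(x-1)X\cong\F_p^{\,n-1}.
\end{equation}
Here $W$ is an ideal of square zero, and $\End(X)$ acts on \eqref{eq:H1} by multiplication.

(v) Let $n=2$, and choose $\phi:\Z_p^2\to H^1(P;X)$ to be an isomorphism modulo $p$. Let $f\in\Aut(L_\phi)$. By \eqref{eq:ext}, $\ol f$ is conjugate modulo $p$ to multiplication by some $a+w$, with $a\in\F_p$ and $w\in W$. So $\Det_\one(f)\equiv a^2$. If $p\equiv1\bmod4$ then $\pm\Det_\one(f)$ is always a square, and a non-square scalar $u$ gives a contradiction.

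For $P\times C_\ell$, take $L=L_\phi\otimes\Z[\zeta_\ell]$, and let $\theta$ be the sum of the non-trivial characters of $C_\ell$. Automorphisms of $L$ are $\Z[\zeta_\ell]$-linear, so the same argument applies with $a\in\Z[\zeta_\ell]/p$. Thus $\Det_\theta(f)$ is congruent to the square of the norm of $a$. No constituent of $\theta$ is real, and $\Det_\theta(u)$ takes every value in $\Z_p^\times$ for $u\in(\Z_pC_\ell)^\times$. This is again a contradiction.

(vi) Let $n=2$, and let a reflection $y$ act on $X$ by complex conjugation. It fixes $\F_p$ and negates $W$, and its action on $H^1(P;X)$ differs from this by a sign. So the groups $\Ext^1_H(\Z_p^\pm,X)$, which are the two eigenspaces of $y$ on $H^1(P;X)$, are both non-zero. Choose a non-zero class in each, and form the extension
\[ 0\to X\to L\to\Z_p^+\oplus\Z_p^-\to0.\]
An automorphism $f$ of $L$ preserves $X$. It therefore multiplies the two classes by $\Det_\one(f)$ and $\Det_{\sgn}(f)$. An endomorphism of $X$ has only one eigenvalue on \eqref{eq:H1}, so $\Det_\one(f)\equiv\Det_{\sgn}(f)\bmod p$. Now take $u=\frac12(1+y)+\frac12(1-y)c$ with $c\not\equiv\pm1\bmod p$, and apply Corollary \ref{cor:test} to $\sgn-\one$.

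(vii) Let $n=3$, let $w_1,w_2$ be a basis of $W$, and let $J$ be a nilpotent Jordan block of size $p-1$. Define
\[ \phi:\Z_p^{p-1}\to W\otimes\F_p^{\,p-1}\subseteq H^1(P;X^{p-1}),\qquad\phi(v)=w_1\otimes v+w_2\otimes Jv.\]
An automorphism $g\in\GL_{p-1}(X)$ acts on $W\otimes\F_p^{\,p-1}$ through its reduction $\ol g$ modulo $\mathfrak r$. So \eqref{eq:ext} gives $\ol g\equiv\ol f$ and $\ol gJ\equiv J\ol f$ modulo $p$. Thus $\ol f$ commutes with $J$ modulo $p$, and has a single eigenvalue $a\in\F_p^\times$. Hence $\Det_\one(f)\equiv a^{p-1}=1$ for all $f\in\Aut(L_\phi)$. A scalar $u\not\equiv\pm1\bmod p$ gives a contradiction. \qed

\part{Classification}\label{p:3}

\section{Final results}

We now combine the results of the previous parts. Recall Burnside's theorem that a group has a normal $p$-complement if a Sylow $p$-subgroup is central in its normaliser. Recall also that a $p$-solvable group with a cyclic Sylow $p$-subgroup $P\ne1$ has $G/O_{p'}(G)\cong P\rtimes C_e$, where $C_e$ acts faithfully and $e$ divides $p-1$.

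\subsection{Proof of Theorem \ref{thm:D}}
It remains to prove (iii). By (ii), we have $G/O_{p'}(G)\cong C_{p^n}\rtimes C_e$. This maps onto $C_p\rtimes C_e$ with faithful action, so $e\le2$ by Theorem \ref{thm:forbidden} (i). If $e=2$, then $n=1$ by Theorem \ref{thm:forbidden} (vi). If $e=1$, the claim follows from Theorem \ref{thm:forbidden} (v) and (vii). \qed

\subsection{Proof of Theorem \ref{thm:A}}
The implication (ii) $\Rightarrow$ (i) is Propositions \ref{prop:cyclic}, \ref{prop:dihedral} and \ref{prop:p2}. For the converse, we first reduce to hypothesis (a).

\begin{lemma}\label{lem:reduce}
Suppose that $G$ has $\mathrm{FSC}$ and has a quotient $C_\ell$ with $\ell\ge5$.
\begin{clist}{(i)}
\item If $\ell\ge11$, then $4\nmid|G|$.
\item If $4\nmid|G|$, then $9\nmid|G|$.
\end{clist}
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $G\to C_\ell$.

(i) Suppose that a Sylow $2$-subgroup $P$ has order at least $4$. By Corollary \ref{cor:rank2}, $P$ does not contain $C_2\times C_2$, so it is cyclic or generalised quaternion. If it is cyclic, then $G$ has a normal $2$-complement and maps onto $C_4\times C_\ell$. This contradicts Theorem \ref{thm:forbidden} (iv). Otherwise, by Brauer--Suzuki \cite{BS59}, $G$ has a normal subgroup $K$ whose Sylow $2$-subgroup is the centre of $P$. Then $G/(K\cap N)$ contains $C_2\times C_2$ and maps onto $C_\ell$, contrary to Corollary \ref{cor:rank2}.

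(ii) By Corollary \ref{cor:rank2} and Theorem \ref{thm:D} (ii), all Sylow subgroups of $G$ are cyclic. So $G$ is solvable. If $9$ divides $|G|$, then $G/O_{3'}(G)$ maps onto $C_9$ or $D_6$. Hence $G$ maps onto $C_9\times C_\ell$ or $D_6\times C_\ell$, contrary to Theorem \ref{thm:forbidden} (v) and (ii).
\end{proof}

Now let $G$ have FSC. Under (c), Lemma \ref{lem:reduce} gives (a). Under (b), $G$ is solvable by the Feit--Thompson theorem and $|G|$ is $1$ or is divisible by a prime $\ell\ge5$. In the latter case Theorem \ref{thm:D} (iii) shows that $G$ maps onto $C_\ell$, and Lemma \ref{lem:reduce} (ii) again gives (a).

So assume (a). By Theorem \ref{thm:D} (ii), all Sylow subgroups of $G$ are cyclic. By the theorem of H\"older, Burnside and Zassenhaus, $G=C_m\rtimes C_k$, where $\gcd(m,k)=1$ and $C_m=[G,G]$. In particular, $m$ is odd and $C_k$ acts non-trivially on each Sylow subgroup of $C_m$.

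Suppose that $m>1$. Then $m$ is squarefree and a generator of $C_k$ inverts $C_m$. For primes $p\ge5$ this is Theorem \ref{thm:D} (iii), and for $p=3$ it follows from (a). Since $4\nmid k$, we get $G\cong D_{2m}\times C_{k/2}$ with $k/2$ odd. Theorem \ref{thm:forbidden} (ii) gives $k=2$, so $G$ is dihedral of squarefree order.

If $m=1$, then $G$ is cyclic. Suppose that $p^2$ divides $|G|$, so that $p\ge5$. By Theorem \ref{thm:forbidden} (v) and (vii), we have $p\equiv3\bmod4$, $p^3\nmid|G|$, and $|G|$ has no other odd prime factor. So $|G|=p^2$ or $2p^2$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Let $G$ have FSC. Here `bounded' means bounded by a constant independent of $G$. By Theorem \ref{thm:D} (i) and (ii), the Fitting subgroup of $G$ is $C\times D$, where $C$ is cyclic of order prime to $6$ and $D=O_2(G)\times O_3(G)$ has bounded order. We will show that $C$ has bounded index.

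Let $p$ divide $|C|$, and let $Q\le C$ have order $p$. Then $Q$ is normal in $G$ and $G/C_G(Q)$ is cyclic. A $p'$-automorphism of a cyclic $p$-group which fixes its subgroup of order $p$ is trivial. So $C_G(Q)$ has a normal $p$-complement by Burnside's theorem, and $G$ is $p$-solvable. By Theorem \ref{thm:D} (iii), $G$ acts on $O_p(G)$ through $\{\pm1\}$. Hence $G/C_G(C)$ is a $2$-group, and it has bounded order by Theorem \ref{thm:D} (i).

Let $E$ be the product of the components of $G$, and let $T$ be the simple quotient of a component. Some prime $p\ge5$ divides $|T|$, and the Sylow $p$-subgroups of $G$ are cyclic. So this component has no other conjugates. It is therefore normal, and $G$ has a quotient lying between $T$ and $\Aut(T)$.

By the classification of finite simple groups and Theorem \ref{thm:D} (i), either $|T|$ is bounded or $T$ is of Lie type in characteristic $r\ge5$. In the second case the Sylow $r$-subgroups of $T$ are cyclic, so $T\cong\PSL_2(r)$ and $\Aut(T)\cong\PGL_2(r)$. Theorem \ref{thm:forbidden} (iii) then gives $r\le11$. Thus $|T|$ is bounded in every case. The number of components is bounded by Theorem \ref{thm:D} (i), so $|E|$ is bounded.

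The generalised Fitting subgroup of $G$ is $CDE$, and its centraliser lies in $C\times D$. Therefore
\[ [G:C]\le[G:C_G(C)]\cdot|\Aut(DE)|\cdot|D|,\]
which is bounded. \qed

\subsection{Proof of Corollary \ref{cor:C}}
The cyclic groups listed have FSC by Section \ref{s:positive}. Conversely, let $G$ have FSC and no quotient $D_{2p}$ with $p\ge5$. Let $C$ be as in the previous proof. For each $p$ dividing $|C|$, we saw that $G$ is $p$-solvable, so $G/O_{p'}(G)$ is $C_p$ or $C_{p^2}$ by Theorem \ref{thm:D} (iii). If some such $p$ is at least $11$, then Theorem \ref{thm:A} (c) applies. As $G$ maps onto $C_p$, it is not dihedral, so it is one of the cyclic groups listed. Otherwise $|C|$ divides $5^2\cdot7^2$, and $|G|$ is bounded. \qed

\begin{thebibliography}{BHJ24}

\bibitem[Bas63]{Ba63} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem[Ben91]{Be91} D.~J. Benson, \emph{Representations and cohomology II}, Cambridge University Press, 1991.

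\bibitem[BHJ24]{BHJ24} W.~Bley, T.~Hofmann, and H.~Johnston, \emph{Determination of the stably free cancellation property for orders}, arXiv:2407.02294.

\bibitem[Bir35]{Bi35} G.~Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) \textbf{38} (1935), 385--401.

\bibitem[BS59]{BS59} R.~Brauer and M.~Suzuki, \emph{On finite groups of even order whose $2$-Sylow group is a quaternion group}, Proc. Nat. Acad. Sci. U.S.A. \textbf{45} (1959), 1757--1759.

\bibitem[CR81]{CR81} C.~W. Curtis and I.~Reiner, \emph{Methods of representation theory}, vol.~1, Wiley, 1981.

\bibitem[CR87]{CR87} C.~W. Curtis and I.~Reiner, \emph{Methods of representation theory}, vol.~2, Wiley, 1987.

\bibitem[EH79]{EH79} S.~Endo and Y.~Hironaka, \emph{Finite groups with trivial class groups}, J. Math. Soc. Japan \textbf{31} (1979), 161--174.

\bibitem[Eve61]{Ev61} L.~Evens, \emph{The cohomology ring of a finite group}, Trans. Amer. Math. Soc. \textbf{101} (1961), 224--239.

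\bibitem[Fr\"o75]{Fr75} A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. \textbf{274/275} (1975), 112--124.

\bibitem[HN26]{HN26} T.~Hofmann and J.~Nicholson, \emph{Second homotopy modules and infinite homotopy stable classes of four-manifolds}, arXiv:2611.31642.

\bibitem[HR62]{HR62} A.~Heller and I.~Reiner, \emph{Representations of cyclic groups in rings of integers, I}, Ann. of Math. \textbf{76} (1962), 73--92.

\bibitem[Jac68]{Ja68} H.~Jacobinski, \emph{Genera and decompositions of lattices over orders}, Acta Math. \textbf{121} (1968), 1--29.

\bibitem[Lev85]{Le85} L.~S. Levy, \emph{Modules over Dedekind-like rings}, J. Algebra \textbf{93} (1985), 1--116.

\bibitem[Nic24]{Ni24} J.~Nicholson, \emph{The cancellation property for projective modules over integral group rings}, arXiv:2406.08692.

\bibitem[Qui71]{Qu71} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring, I}, Ann. of Math. \textbf{94} (1971), 549--572.

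\bibitem[Rei78]{Re78} I.~Reiner, \emph{Invariants of integral representations}, Pacific J. Math. \textbf{78} (1978), 467--501.

\bibitem[RS06]{RS06} C.~M. Ringel and M.~Schmidmeier, \emph{Submodule categories of wild representation type}, J. Pure Appl. Algebra \textbf{205} (2006), 412--422.

\bibitem[Swa83]{Sw83} R.~G. Swan, \emph{Projective modules over binary polyhedral groups}, J. Reine Angew. Math. \textbf{342} (1983), 66--172.

\bibitem[Swa88]{Sw88} R.~G. Swan, \emph{Torsion free cancellation over orders}, Illinois J. Math. \textbf{32} (1988), 329--360.

\bibitem[Wie84]{Wi84} R.~Wiegand, \emph{Cancellation over commutative rings of dimension one and two}, J. Algebra \textbf{88} (1984), 438--459.

\end{thebibliography}

\end{document}
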